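\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ehz}{c_{\mathrm{EHZ}}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{rem}{\sc Remark}[section]

\title{On the subadditivity of symplectic capacities on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Akopyan, Karasev and Petrov conjectured that the symplectic capacity of a convex body is at most the sum of the capacities of any convex bodies which cover it. We first prove this inequality, for the Ekeland--Hofer--Zehnder capacity, on every affine partition, and in particular on every Voronoi or power diagram. This extends Haim-Kislev's theorem on hyperplane cuts. We then show that the conjecture is false for every normalized capacity, in every dimension $2n\geq 4$: there are strictly convex symplectic balls, arbitrarily close to a round one, which are covered by two linear symplectic cylinders of smaller total capacity. The approach is to pass from the Hamiltonian action to its Legendre dual, for which loops can be shuffled, and to study the mixed term that shuffling produces in the symplectic area.
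\end{abstract}

\section*{Introduction}

Let $\R^{2n}=\C^n$ be endowed with the coordinates $z_j=x_j+iy_j$ and with the symplectic form $\omega=\sum dx_j\wedge dy_j$. A convex body is a compact convex set with non-empty interior. A {\em normalized capacity} is a function $c$ from the subsets of $\R^{2n}$ to $[0,+\infty]$ with the following properties:
\begin{description}
\item[(C1)] $c(X)\leq c(Y)$ if some symplectomorphism of $\R^{2n}$ maps $X$ into $Y$;
\item[(C2)] $c(tX)=t^2c(X)$ for $t>0$;
\item[(C3)] the ball $\{|z|\leq 1\}$ and the cylinder $\{|z_1|\leq 1\}$ have capacity $\pi$.
\end{description}
On convex bodies, the Hofer--Zehnder capacity, the first Ekeland--Hofer capacity and the symplectic homology capacity take the same value (see \cite{hz94,ak22,iri22}). This value is denoted by $\ehz(X)$. If $\partial X$ is smooth, it is the least action of a closed characteristic on $\partial X$. Other normalized capacities may differ from it, as follows from the work of Haim-Kislev and Ostrover \cite{ho26}.

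The subadditivity conjecture of Akopyan, Karasev and Petrov \cite{akp19} asks for a normalized capacity $c$ such that
\begin{equation}
\label{sub}
c(X)\leq c(X_1)+\dots+c(X_N)
\end{equation}
whenever the convex body $X$ is covered by the convex bodies $X_1,\dots,X_N$. The natural candidate is $\ehz$. The motivation comes from Bang's problem \cite{ban51}: if a convex body is covered by planks, is the sum of their relative widths at least one? Ball \cite{bal91} answered this for centrally symmetric bodies, and it is shown in \cite{akp19} that (\ref{sub}) for $\ehz$ would answer it in general.

For $n=1$, inequality (\ref{sub}) is the subadditivity of area. In higher dimension, the best result we know of is due to Haim-Kislev \cite{hk19}, who proved (\ref{sub}) for $\ehz$ when $X$ is cut into two parts by a hyperplane. Irie \cite{iri22} found a second proof, based on the homology of loop spaces. By induction, (\ref{sub}) holds for partitions obtained by successive cuts. This does not include the partition of $X$ by three walls which meet at angles smaller than $\pi$.

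\medskip

In this paper we enlarge the class of covers for which (\ref{sub}) is known, and we disprove the conjecture. Affine functions $f_1,\dots,f_N$ on $\R^{2n}$ determine the {\em affine partition} of $X$ whose cells are
\begin{equation}
\label{cells}
X_i=\{x\in X\mid f_i(x)\geq f_j(x)\mbox{ for every }j\}.
\end{equation}
Voronoi and power diagrams are of this form. Akopyan and Karasev \cite{ak12} proved that the relative inradius is subadditive on such partitions. Our results are the following (see Theorems \ref{part} and \ref{cex} for the precise statements).

\medskip

\noindent{\bf Theorem A.} {\em The capacity $\ehz$ satisfies (\ref{sub}) for every affine partition of a convex body.}

\medskip

\noindent{\bf Theorem B.} {\em If $n\geq 2$, there is a convex body in $\R^{2n}$, covered by two convex bodies, for which (\ref{sub}) fails for every normalized capacity. All three bodies can be taken centrally symmetric.}

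\medskip

We start from Clarke's principle, which resembles the comparison on which Abbondandolo and Schwarz \cite{as06} based their computation of the Floer homology of cotangent bundles. The action of a convex Hamiltonian is bounded above by the action of its Legendre transform, and the two agree on orbits. Therefore Floer-theoretic quantities can be computed on the dual side. For convex bodies the dual functional is Clarke's \cite{cla79}, and the corresponding isomorphism of complexes was constructed by Abbondandolo and Kang \cite{ak22}. Here we need only the lowest critical level, so no Floer-theoretic analysis is required. We use Clarke's principle to pass from the cells $X_i$ to dual loops, and to pass from a dual loop back to $X$.

The point of doing so is that the dual action of a loop does not depend on the order in which its velocities are used. A dual loop of $X_i$ is made of pieces coming from $\partial X$ and pieces coming from the walls. After the loops of the cells are rescaled suitably, the wall pieces cancel in total, and the remaining pieces form a dual loop for $X$, in whatever order they are put. The area of such a shuffle is the sum of the areas of the loops plus a mixed term, and we must find an order for which this term is not negative.

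For a hyperplane cut one can insert one loop into the other, and there is no mixed term. This is Haim-Kislev's argument. In general we regard the wall pieces as the edges of a directed graph, and we shuffle along its Eulerian circuits. The correspondence between Eulerian circuits and spanning trees \cite{ab51} shows that the mixed term has mean value zero, and Theorem A follows.

\medskip

The same picture suggests where to look for a counterexample. If $X$ is covered by two overlapping sets, their dual loops can still be run simultaneously, but at a relative speed which is dictated by the shape of $X$. Nothing then forces the mixed term to have mean value zero. We take two round cylinders which are not quite symplectically orthogonal, so that the mixed term oscillates, and we deform a ball so that the relative speed oscillates with it. The verification of Theorem B is a direct computation and does not depend on this heuristic. Duality also shows that, for two sets, (\ref{sub}) holds for $\ehz$ up to a factor $2$ in every dimension (Proposition \ref{two}).

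\medskip

The body of Theorem B is not a Lagrangian product, so it has no bearing on Bang's problem itself. We also leave open whether $\ehz$ is subadditive on arbitrary partitions into convex pieces.

\tableofcontents

\section{The dual action functional}

\subsection{Clarke's principle}

Let $\T=\R/\Z$. The symplectic area of a loop $z\in W^{1,1}(\T,\R^{2n})$ is
\[
\mathcal{A}(z)=\frac12\int_0^1\omega(z,\dot z)\,dt.
\]
We identify a convex body $X$ with the Hamiltonian which is $0$ on $X$ and $+\infty$ elsewhere. Its Legendre transform with respect to $\omega$, and the corresponding dual action, are
\[
h_X(v)=\max_{x\in X}\omega(x,v),\qquad \mathcal{L}_X(z)=\int_0^1h_X(\dot z)\,dt.
\]
Every loop $x$ with values in $X$ satisfies
\[
\int_0^1\omega(x,\dot z)\,dt\leq\mathcal{L}_X(z).
\]
Taking $x$ constant we get $\mathcal{L}_X\geq0$. Taking $z=x$ we get $2\mathcal{A}(x)\leq\mathcal{L}_X(x)$, with equality when $x$ is a positively oriented closed characteristic. So on closed characteristics the quotient $\mathcal{L}_X^2/(4\mathcal{A})$ coincides with the action. We shall use the following classical result (see \cite{cla79,hz94,ao08,hk19}).

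\begin{thm}
\label{clarke}
For every convex body $X\subset\R^{2n}$,
\[
\ehz(X)=\inf\left\{\frac{\mathcal{L}_X(z)^2}{4\mathcal{A}(z)}\;\Big|\;z\in W^{1,1}(\T,\R^{2n}),\ \mathcal{A}(z)>0\right\}.
\]
\end{thm}

The theorem is often stated for smooth strictly convex bodies containing the origin in their interior, with $\int h_X(\dot z)^2\,dt$ in place of $\mathcal{L}_X(z)^2$. The two infima agree, by the Cauchy--Schwarz inequality and reparametrization. The general case follows by approximation, because both sides are monotone, $2$-homogeneous and invariant under translations of $X$.

\subsection{Polygonal loops and words}

Every affine function on $\R^{2n}$ can be written uniquely as $u(x)=b-\omega(x,v)$, with $b\in\R$ and $v\in\R^{2n}$. The Poisson bracket of two such functions is the number $\{u,u'\}=\omega(v,v')$. It vanishes if $u$ or $u'$ is constant.

A {\em word} is a finite sequence $w=(u_1,\dots,u_m)$ of affine functions, called its {\em letters}. Its {\em area} is
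\[
a(w)=\frac12\sum_{k<l}\{u_k,u_l\}.
\]
The word is {\em closed} if $u_1+\dots+u_m$ is constant, and this constant is then its {\em length} $\ell(w)$. It is {\em admissible for $X$} if it is closed and all its letters are non-negative on $X$. The following rules are immediate from the bilinearity and the skew-symmetry of the bracket:
\begin{description}
\item[(W1)] the area of a closed word is invariant under cyclic permutations;
\item[(W2)] reversing a word changes the sign of its area;
\item[(W3)] if a letter $u$ is replaced by a word $w'$ whose sum differs from $u$ by a constant, the area changes by $a(w')$;
\item[(W4)] if $tw$ is obtained by multiplying all the letters of a closed word $w$ by $t>0$, then $\ell(tw)=t\ell(w)$ and $a(tw)=t^2a(w)$.
\end{description}

\begin{lem}
\label{words}
For every convex body $X$,
\[
\ehz(X)=\inf\left\{\frac{\ell(w)^2}{4a(w)}\;\Big|\;w\mbox{ admissible for }X,\ a(w)>0\right\}.
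\]
\end{lem}

\begin{proof}
Write $u_k=b_k-\omega(\cdot,v_k)$. The word is closed if and only if $\sum v_k=0$. In this case $v_1,\dots,v_m$ are the consecutive edges of a polygonal loop $z$, and
\[
a(w)=\mathcal{A}(z),\qquad\ell(w)=\sum_kb_k,\qquad\mathcal{L}_X(z)=\sum_kh_X(v_k).
\]
The letter $u_k$ is non-negative on $X$ if and only if $b_k\geq h_X(v_k)$. Hence the infimum in the statement is the infimum of Theorem \ref{clarke} restricted to polygonal loops. These are dense in $W^{1,1}$, and $\mathcal{A}$ and $\mathcal{L}_X$ are continuous on $W^{1,1}$.
\end{proof}

\section{Affine partitions}

This section is devoted to the following result.

\begin{thm}
\label{part}
Let $X\subset\R^{2n}$ be a convex body, let $f_1,\dots,f_N$ be affine functions, and let $X_1,\dots,X_N$ be the cells (\ref{cells}). Then
\[
\ehz(X)\leq\sum_i\ehz(X_i),
\]
where the sum is over the cells with non-empty interior.
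\end{thm}

We may assume that the $f_i$ are pairwise distinct. The union of the cells with non-empty interior is closed and dense in $X$, so it equals $X$. Therefore, deleting the functions which correspond to the other cells changes neither $\max_if_i$ on $X$ nor the remaining cells. So we also assume that every $X_i$ is a convex body. Then $f_i-f_j>0$ in the interior of $X_i$, for every $j\neq i$.

\subsection{The words of the cells}

\begin{lem}
\label{split}
For every $i$ and every $\eta>0$ there is a closed word $w_i$ such that
\[
a(w_i)>0,\qquad\frac{\ell(w_i)^2}{4a(w_i)}\leq\ehz(X_i)+\eta,
\]
and whose letters are divided into two classes: {\em outer letters}, which are non-negative on $X$, and {\em wall letters}, which have the form $m(f_i-f_j)$ with $j\neq i$ and $m$ a positive rational number.
\end{lem}

\begin{proof}
By Lemma \ref{words}, there is a word admissible for $X_i$, of positive area, whose quotient $\ell^2/(4a)$ is smaller than $\ehz(X_i)+\eta$. Let $u$ be one of its letters. The minimum of $u$ on $X$ under the constraints $f_i-f_j\geq0$ is non-negative, and these constraints hold strictly at some point of $X$. By the Lagrange multiplier rule for convex problems, there are numbers $m_j\geq0$ such that
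\[
u-\sum_{j\neq i}m_j(f_i-f_j)\geq0\quad\mbox{on }X.
\]
Let $\kappa>0$. Since $X$ is compact, we can replace the $m_j$ by nearby non-negative rational numbers, still denoted by $m_j$, in such a way that
\[
u^0:=u+\kappa-\sum_{j\neq i}m_j(f_i-f_j)\geq0\quad\mbox{on }X.
\]
The letter $u^0$ and the letters $m_j(f_i-f_j)$ with $m_j>0$ form a word with sum $u+\kappa$. By (W2) we can order it so that its area is non-negative. We substitute this word for $u$, and we do the same for every letter. By (W3) the area does not decrease, and the length increases by $\kappa$ times the original number of letters. It is enough to choose $\kappa$ small.
\end{proof}

Let $W_{ij}$ be the sum of the coefficients $m$ of the wall letters $m(f_i-f_j)$ of $w_i$, and set $W_{ii}=0$. Consider the directed graph on $\{1,\dots,N\}$ with an arrow from $i$ to $j$ whenever $W_{ij}>0$. Fix a strongly connected component $I$ from which no arrow leaves. Such a component exists because the graph is finite.

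\begin{lem}
\label{balance}
There are positive integers $\lambda_i$, $i\in I$, such that all the wall letters of the words $\lambda_iw_i$ have integer coefficients, and
\begin{equation}
\label{bal}
\sum_{j\in I}\lambda_iW_{ij}=\sum_{j\in I}\lambda_jW_{ji}\qquad\forall i\in I.
\end{equation}
\end{lem}

\begin{proof}
System (\ref{bal}) is the equation for a stationary measure of the irreducible Markov chain on $I$ with jump rates $W_{ij}$. By the Perron--Frobenius theorem, its solutions form a line spanned by a positive vector. The system has rational coefficients, so this vector can be chosen rational, and we clear the denominators.
\end{proof}

\subsection{Eulerian circuits}

Let $G$ be a finite directed graph with at least two vertices and without loops. Multiple edges are allowed. Assume that $G$ is strongly connected and {\em balanced}, meaning that every vertex has as many entering as leaving edges. Assume also that the edges leaving each vertex are given a cyclic order.

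A {\em circuit} is a cyclic sequence $\tau$ in which every edge appears once, each edge ends where the next one begins, and the edges leaving each vertex appear in the given cyclic order. A {\em tree with root $j$} is a set of edges without directed cycles which contains exactly one edge leaving each vertex $i\neq j$, and no edge leaving $j$. The set $\mathcal{T}_j$ of these trees is non-empty, by strong connectivity.

Given a circuit $\tau$ and an edge $e$ leaving $j$, we define a set of edges $T(\tau,e)$ as follows: for each $i\neq j$, it contains the last edge leaving $i$ which precedes $e$ in the cyclic sequence $\tau$. The next lemma is a form of the theorem of van Aardenne-Ehrenfest and de Bruijn \cite{ab51}, which is familiar in the theory of rotor walks \cite{hlmppw08}. We include the proof.

\begin{lem}
\label{best}
For every edge $e$ leaving $j$, the map $\tau\mapsto T(\tau,e)$ is a bijection from the set of circuits onto $\mathcal{T}_j$. In particular, circuits exist.
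\end{lem}

\begin{proof}
Read $\tau$ as a walk from $j$ to $j$ which begins with $e$. Then $T=T(\tau,e)$ consists of the last exits of this walk from the vertices $i\neq j$. If the last exit from $i$ leads to $i'\neq j$, the last exit from $i'$ occurs later. So $T$ has no directed cycles, and $T\in\mathcal{T}_j$.

The walk is recovered from $T$ by the following rule. The first exit from $j$ is $e$. The first exit from $i\neq j$ is the successor, in the cyclic order, of the edge of $T$ leaving $i$. The later exits from each vertex follow the cyclic order. Hence the map is injective.

Now let $T\in\mathcal{T}_j$ be arbitrary, and follow this rule until a vertex is reached all of whose exits have been used. Since $G$ is balanced, this vertex is $j$, and all the edges entering $j$ have been used. Suppose that all the edges entering a vertex $i'$ have been used, and that $T$ contains an edge from $i$ to $i'$. This edge is the last one that the rule uses at $i$, so all the edges leaving $i$ have been used. Since the walk is closed and $G$ is balanced, so have all the edges entering $i$. By induction on the distance from the root in $T$, every edge has been used. So the walk is a circuit $\tau$, and $T(\tau,e)=T$.
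\end{proof}

\subsection{Shuffling}

The main step is the following proposition. It is purely algebraic and makes no reference to $X$.

\begin{prop}
\label{shuffle}
Let $I$ be a finite set with at least two elements. For each $i\in I$, let $f_i$ be an affine function and let $w_i$ be a closed word whose letters are divided into outer letters and wall letters, each wall letter being equal to $f_i-f_j$ for a specified $j\in I\setminus\{i\}$. Let $G$ be the graph on $I$ with one edge from $i$ to $j$ for each such wall letter, and let $N_{ij}$ be the number of these edges. If $G$ is strongly connected and balanced, the outer letters of all the words $w_i$ can be arranged into a closed word $w$ such that
\[
\ell(w)=\sum_{i\in I}\ell(w_i),\qquad a(w)\geq\sum_{i\in I}a(w_i)+\frac{E}{2},\qquad\mbox{where }E=\sum_{i,j\in I}N_{ij}\{f_i,f_j\}.
\]
\end{prop}

\begin{proof}
By (W1), we may assume that each $w_i$ ends with a wall letter. By cutting after each wall letter, we divide $w_i$ into blocks, one for each edge $e$ leaving $i$. The order of the blocks gives a cyclic order on these edges. Let $v_e$ be the sum of the letters in the block of $e$, and let $s_e$ be the sum of the letters of $w_i$ from its beginning to the end of this block. Since $w_i$ is closed,
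\begin{equation}
\label{closed}
\sum_{e\text{ leaves }i}v_e\quad\mbox{is constant, for every }i\in I.
\end{equation}
For each circuit $\tau$, choose a first edge, and let $w_\tau$ be the concatenation of the blocks in the order of $\tau$. It is a closed word of length $\sum_i\ell(w_i)$. For a tree $T$, set $S(T)=\sum_{d\in T}s_d$.

\medskip

{\sc Claim 1.} For every circuit $\tau$,
\[
a(w_\tau)=\sum_{i\in I}a(w_i)+\frac12C(\tau),\qquad\mbox{where }C(\tau)=\sum_e\{S(T(\tau,e)),v_e\}.
\]

\medskip

The letters of $w_i$ appear in $w_\tau$ as a cyclic permutation of $w_i$. By (W1), the pairs of letters which come from the same word contribute $\sum_ia(w_i)$ to $a(w_\tau)$.

Now fix $i\neq j$, and consider the pairs whose first letter comes from $w_i$ and whose second letter comes from $w_j$. Let $d_0$ be the edge of the last block of $w_i$ in $w_\tau$. For an edge $e$ leaving $j$, let $d(e)$ be the edge of $T(\tau,e)$ which leaves $i$. The letters of $w_i$ which precede the block of $e$ in $w_\tau$ have sum $s_{d(e)}-s_{d_0}$, up to a constant. So these pairs contribute
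\[
\frac12\sum_{e\text{ leaves }j}\{s_{d(e)}-s_{d_0},v_e\}=\frac12\sum_{e\text{ leaves }j}\{s_{d(e)},v_e\},
\]
where we have used (\ref{closed}). The claim follows by summing over $i$ and $j$.

\medskip

{\sc Claim 2.} The sum of $C(\tau)$ over all circuits is zero.

\medskip

Let $e$ be an edge leaving $j$. By Lemma \ref{best},
\[
\sum_\tau S(T(\tau,e))=\sum_{T\in\mathcal{T}_j}S(T)=:S_j,
\]
and this depends on $j$ but not on $e$. Therefore, by (\ref{closed}),
\[
\sum_\tau C(\tau)=\sum_{j\in I}\Big\{S_j,\sum_{e\text{ leaves }j}v_e\Big\}=0.
\]

\medskip

{\sc Claim 3.} The word $w$ obtained from $w_\tau$ by deleting the wall letters is closed, and
\[
\ell(w)=\ell(w_\tau),\qquad a(w)=a(w_\tau)+\frac{E}{2}.
\]

\medskip

Let $i_0$ be the vertex at which $w_\tau$ begins. The sums of the wall letters telescope. Those which precede the block of an edge leaving $i$ have sum $f_{i_0}-f_i$, and all of them together have sum zero. So $w$ is closed and has the same length as $w_\tau$.

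The pairs of wall letters contribute to $2a(w_\tau)$ the amount
\[
\sum_{i,j}N_{ij}\{f_{i_0}-f_i,f_i-f_j\}=\sum_{i,j}N_{ij}\{f_i,f_j\}=E.
\]
Let $o$ be an outer letter of $w_i$. The wall letters before it have sum $f_{i_0}-f_i$, and those after it have the opposite sum. So the pairs formed by $o$ and a wall letter contribute $2\{f_{i_0}-f_i,o\}$. The sum of the outer letters of $w_i$ is
\[
O_i=\ell(w_i)-\sum_jN_{ij}(f_i-f_j),
\]
and $\sum_iO_i$ is constant. Hence the pairs formed by an outer letter and a wall letter contribute in total
\[
2\sum_i\{f_{i_0}-f_i,O_i\}=-2\sum_i\{f_i,O_i\}=-2E.
\]
Therefore $2a(w_\tau)=2a(w)+E-2E$, as claimed.

\medskip

{\sc Conclusion.} Circuits exist, so by Claim 2 one of them satisfies $C(\tau)\geq0$. By Claims 1 and 3, the corresponding word $w$ has the required properties.
\end{proof}

\subsection{The inequality}

We can now prove Theorem \ref{part}. Fix $\eta>0$, and let $w_i$, $I$ and $\lambda_i$ be given by Lemmas \ref{split} and \ref{balance}. Set $\ell_i=\ell(w_i)$ and $a_i=a(w_i)$. We shall show that
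\begin{equation}
\label{goal}
\ehz(X)\leq\sum_{i\in I}\frac{\ell_i^2}{4a_i}.
\end{equation}
The right-hand side is at most $\sum_i\ehz(X_i)+N\eta$, so the theorem follows by letting $\eta$ tend to zero.

If $I=\{i\}$, the word $w_i$ has no wall letters. So it is admissible for $X$, and (\ref{goal}) follows from Lemma \ref{words}.

Otherwise, let $k$ be a positive integer. In the word $k\lambda_iw_i$, replace each wall letter $m(f_i-f_j)$ by $m$ consecutive copies of $f_i-f_j$. This changes neither the length nor the area. The resulting graph on $I$ has $N_{ij}=k\lambda_iW_{ij}$. It is strongly connected by the choice of $I$, and it is balanced by (\ref{bal}). Proposition \ref{shuffle} and (W4) give a word $w$, admissible for $X$, such that
\[
\ell(w)=k\sum_{i\in I}\lambda_i\ell_i,\qquad a(w)\geq k^2\sum_{i\in I}\lambda_i^2a_i+\frac k2\sum_{i,j\in I}\lambda_iW_{ij}\{f_i,f_j\}.
\]
For large $k$ this lower bound is positive. We apply Lemma \ref{words}, let $k$ tend to infinity, and use the Cauchy--Schwarz inequality:
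\[
\ehz(X)\leq\frac{\big(\sum_{i\in I}\lambda_i\ell_i\big)^2}{4\sum_{i\in I}\lambda_i^2a_i}\leq\sum_{i\in I}\frac{\ell_i^2}{4a_i}.
\]
This proves (\ref{goal}), and hence Theorem \ref{part}. \qed

\medskip

The theorem can be iterated, by partitioning the cells in turn. It also applies to every cover which is refined by an affine partition, as in the following statement.

\begin{cor}
Let $q:\R^{2n}\rightarrow\R$ be convex and let $f_1,\dots,f_N$ be affine. If the convex body $X$ is covered by the sets $Y_i=\{q\leq f_i\}$, then
\[
\ehz(X)\leq\sum_i\ehz(X\cap Y_i),
\]
where the sum is over the intersections with non-empty interior. In particular, this holds for covers by half-spaces, and for covers by Euclidean balls with arbitrary centers and radii.
\end{cor}

\begin{proof}
On $X$ we have $q\leq\max_jf_j$, so the cell $X_i$ is contained in $X\cap Y_i$. The two special cases correspond to $q=0$ and $q(x)=|x|^2$.
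\end{proof}

\begin{rem}
Theorem \ref{part} is sharp for every $N$. Let $X$ be the unit ball, and let the functions $f_i$ be distinct and depend only on $z_1$. Then $X_i$ lies in the cylinder over a cell of the unit disc, so its capacity is at most the area of that cell. These areas add up to $\pi$, and equality holds.
\end{rem}

\section{Covers by two convex sets}

A {\em linear symplectic cylinder of capacity $b$} is the image of $\{\pi|z_1|^2\leq b\}$ under a linear symplectomorphism. Denote by $B^{2n}(R)$ the ball $\{|z|^2\leq R\}$. By (C1)--(C3), every normalized capacity takes the value $b$ on such a cylinder, and the value $\pi R$ on the image of $B^{2n}(R)$ under a symplectomorphism of $\R^{2n}$.

\begin{thm}
\label{cex}
Let $n\geq2$. There are a number $R>0$, a symplectomorphism $\Psi$ of $\R^{2n}$, and two linear symplectic cylinders $Z_1,Z_2$ of capacity $b$, such that:
\begin{enumerate}
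\item $X=\Psi(B^{2n}(R))$ is a centrally symmetric convex body, whose boundary is smooth and positively curved;
\item $X\subset Z_1\cup Z_2$;
\item $2b<\pi R$.
\end{enumerate}
Moreover, $X$ can be taken arbitrarily $C^\infty$-close to $B^{2n}(2)$. The centrally symmetric convex bodies $X\cap Z_1$ and $X\cap Z_2$ cover $X$, and every normalized capacity $c$ satisfies
\[
c(X\cap Z_1)+c(X\cap Z_2)<c(X).
\]
\end{thm}

\subsection{An upper bound}

Before constructing the example, we show how much of the conjecture survives for two sets. The argument is a version, for words, of the known solution of Bang's problem for two planks (see \cite{ale68}).

\begin{prop}
\label{two}
If the convex body $X$ is covered by the convex bodies $Y_1$ and $Y_2$, then
\[
\ehz(X)^{1/2}\leq\ehz(Y_1)^{1/2}+\ehz(Y_2)^{1/2}.
\]
In particular, $\ehz(X)\leq2\big(\ehz(Y_1)+\ehz(Y_2)\big)$.
\end{prop}

\begin{proof}
Let $(u_k)$ and $(v_l)$ be words of positive area, admissible for $Y_1$ and $Y_2$ respectively. Denote their lengths by $\ell_1,\ell_2$, and their quotients $\ell^2/(4a)$ by $\kappa_1,\kappa_2$. Set
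\[
\alpha_k=\max\{0,-\min_Xu_k\},\qquad\beta_l=\max\{0,-\min_Xv_l\},\qquad\alpha=\sum_k\alpha_k,\qquad\beta=\sum_l\beta_l.
\]
We claim that $\alpha\beta\leq\ell_1\ell_2$. In proving this we may assume that $\alpha\beta>0$, and we restrict to the indices for which $\alpha_k>0$ and $\beta_l>0$.

Choose $p_k,q_l\in X$ with $u_k(p_k)=-\alpha_k$ and $v_l(q_l)=-\beta_l$. Then $p_k\in Y_2$ and $q_l\in Y_1$. So the numbers $U_{kl}=u_k(q_l)$ and $V_{kl}=v_l(p_k)$ are non-negative, and
\[
\sum_kU_{kl}\leq\ell_1,\qquad\sum_lV_{kl}\leq\ell_2.
\]
At the point $(1-t)p_k+tq_l\in X$, the function $u_k$ is negative when $t<\alpha_k/(\alpha_k+U_{kl})$, and $v_l$ is negative when $t>V_{kl}/(V_{kl}+\beta_l)$. They cannot both be negative at a point of $X$. Hence the first threshold does not exceed the second, that is $\alpha_k\beta_l\leq U_{kl}V_{kl}$. By the Cauchy--Schwarz inequality,
\[
(\alpha\beta)^2\leq\Big(\sum_{k,l}\sqrt{\beta_lU_{kl}}\,\sqrt{\alpha_kV_{kl}}\Big)^2\leq(\beta\ell_1)(\alpha\ell_2),
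\]
which proves the claim.

The words $(u_k+\alpha_k)$ and $(v_l+\beta_l)$, with all indices included, are admissible for $X$. They have the same areas as before, and lengths $\ell_1+\alpha$ and $\ell_2+\beta$. By Lemma \ref{words} and the claim,
\[
\sqrt{\kappa_1}+\sqrt{\kappa_2}\geq\Big(\frac{\ell_1}{\ell_1+\alpha}+\frac{\ell_2}{\ell_2+\beta}\Big)\ehz(X)^{1/2}\geq\ehz(X)^{1/2}.
\]
We conclude by taking the infimum over the two words.
\end{proof}

\subsection{The cylinders}

We work in $\C^2$ until further notice. Fix parameters
\begin{equation}
\label{param}
0<\delta\leq\frac1{10},\qquad\epsilon=\frac\delta{20},\qquad R=2+\delta\epsilon=2+20\epsilon^2.
\end{equation}
Set $I_j=|z_j|^2$, and
\[
\rho=I_1+I_2,\qquad\mu=I_1-I_2,\qquad r=2|z_1z_2|=\sqrt{\rho^2-\mu^2}.
\]
Where $z_1z_2\neq0$, we also set $s_j=\arg z_j$ and $\sigma=s_1+s_2$, so that $2\re(z_1z_2)=r\cos\sigma$. Consider the real linear maps
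\[
\zeta_1=z_1+\epsilon\bar z_2,\qquad\zeta_2=z_2-\epsilon\bar z_1,
\]
and the sets $Z_j=\{|\zeta_j|\leq1\}$.

\begin{lem}
\label{cyl}
The sets $Z_1$ and $Z_2$ are linear symplectic cylinders of capacity $b=\pi/(1-\epsilon^2)$. A point belongs to $Z_1\cup Z_2$ if and only if
\begin{equation}
\label{cover}
(1+\epsilon^2)\rho-|D|\leq2,\qquad\mbox{where }D=(1-\epsilon^2)\mu+4\epsilon\,\re(z_1z_2).
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\{x_1+\epsilon x_2,\,y_1-\epsilon y_2\}=\{x_2-\epsilon x_1,\,y_2+\epsilon y_1\}=1-\epsilon^2.
\]
So, for each $j$, the functions $\re\zeta_j$ and $\im\zeta_j$, divided by $\sqrt{1-\epsilon^2}$, are the first conjugate pair of a system of linear symplectic coordinates. This proves the first statement. The second one follows from the identities
\[
|\zeta_1|^2+|\zeta_2|^2=(1+\epsilon^2)\rho,\qquad|\zeta_1|^2-|\zeta_2|^2=D,
\]
which show that the left-hand side of (\ref{cover}) equals $2\min\{|\zeta_1|^2,|\zeta_2|^2\}$.
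\end{proof}

\subsection{The deformation of the ball}

Fix smooth functions $\chi,\phi:\R\rightarrow[0,1]$, independent of $\delta$, such that $\chi$ is supported in $]3/2,5/2[$ and equals $1$ on $[7/4,9/4]$, while $\phi$ is supported in $]-1,1[$ and equals $1$ on $[-1/2,1/2]$. Consider the Hamiltonian
\[
K=\frac\delta4\,\chi(\rho)\,\phi(\mu)\,(\mu\sin\sigma+\epsilon\sin2\sigma).
\]
Where $\chi(\rho)\phi(\mu)\neq0$ we have $I_1,I_2>1/4$. So $K$, extended by zero, is a smooth compactly supported function on $\C^2$. It is even. Let $\psi$ be the time-one map of the system $\dot x_j=\partial K/\partial y_j$, $\dot y_j=-\partial K/\partial x_j$. Then $\psi$ is an odd symplectomorphism, and it converges to the identity in $C^\infty$ as $\delta\rightarrow0$.

\begin{lem}
\label{flow}
On the boundary of $\psi(B^4(R))$ we have $7/4<\rho<9/4$ and
\begin{equation}
\label{bdry}
\rho=R+g,\qquad\mbox{where }g=\delta\,\phi(\mu)\,(\mu\cos\sigma+2\epsilon\cos2\sigma),
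\end{equation}
with $g=0$ for $|\mu|\geq1$.
\end{lem}

\begin{proof}
The points with $|\mu|\geq1$ are fixed by $\psi$. Where $z_1z_2\neq0$, we have $\omega=\frac12\sum dI_j\wedge ds_j$, and the Hamiltonian system is
\[
\dot I_j=2\frac{\partial K}{\partial s_j},\qquad\dot s_j=-2\frac{\partial K}{\partial I_j}.
\]
In the region $7/4<\rho<9/4$, the function $K$ depends only on $\mu$ and $\sigma$. There the system gives
\[
\dot\mu=0,\qquad\dot\sigma=0,\qquad\dot\rho=4\frac{\partial K}{\partial\sigma}=g,
\]
so $g$ is constant along the orbits. Since $|g|\leq\delta(1+2\epsilon)<1/5$ and $2<R<2.01$, an orbit starting on $\{\rho=R\}$ stays in this region up to time one, and it ends at a point where $\rho=R+g$.
\end{proof}

\begin{lem}
\label{covered}
The set $\psi(B^4(R))$ is contained in $Z_1\cup Z_2$.
\end{lem}

\begin{proof}
The set $Z_1\cup Z_2$ is star-shaped with respect to the origin, and every point of a compact set lies on a segment joining the origin to a boundary point. So it is enough to check (\ref{cover}) on the boundary of $\psi(B^4(R))$.

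\medskip

{\sc Case 1:} $|\mu|\geq1/2$. Since $\epsilon\leq1/200$ and $|4\epsilon\,\re(z_1z_2)|\leq2\epsilon\rho\leq6\epsilon$, we have
\[
|D|\geq\frac{1-\epsilon^2}{2}-6\epsilon>0.4.
\]
On the other hand $(1+\epsilon^2)\rho<2.3$, so (\ref{cover}) holds.

\medskip

{\sc Case 2:} $|\mu|\leq1/2$. Set $\nu=\mu+4\epsilon\cos\sigma$. Since $\phi(\mu)=1$, we have $g=\delta(\nu\cos\sigma-2\epsilon)$, and (\ref{bdry}) becomes
\begin{equation}
\label{rho}
\rho=2-\delta\epsilon+\delta\nu\cos\sigma.
\end{equation}
In particular $|\rho-2|\leq|\nu|+\epsilon$. Moreover $0\leq\rho-r\leq|\mu|\leq|\nu|+4\epsilon$, so
\[
|r-2|\leq2|\nu|+5\epsilon.
\]
From the identity $D-\nu=-\epsilon^2\mu+2\epsilon(r-2)\cos\sigma$ we deduce that
\begin{equation}
\label{dd}
|D|\geq(1-4\epsilon)|\nu|-11\epsilon^2.
\end{equation}
By (\ref{rho}), (\ref{dd}) and $\rho\leq3$,
\[
(1+\epsilon^2)\rho-|D|\leq2-\delta\epsilon+14\epsilon^2-(1-4\epsilon-\delta)|\nu|.
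\]
By (\ref{param}), $\delta\epsilon=20\epsilon^2$ and $4\epsilon+\delta<1$. So the right-hand side is at most $2-6\epsilon^2$, and (\ref{cover}) holds.
\end{proof}

\subsection{The counterexample}

We conclude by proving Theorem \ref{cex}. Write $\C^n=\C^2\times\C^{n-2}$, set $\Psi=\psi\times\mathrm{id}$, and replace $Z_j$ by $Z_j\times\C^{n-2}$. By Lemma \ref{cyl}, these are linear symplectic cylinders of capacity $b=\pi/(1-\epsilon^2)$.

The set $X=\Psi(B^{2n}(R))$ is centrally symmetric, because $\Psi$ is odd. As $\delta\rightarrow0$, the map $\Psi$ converges to the identity in $C^\infty$ and $R$ converges to $2$. So $X$ converges to $B^{2n}(2)$ in $C^\infty$, and for small $\delta$ it is a convex body with positively curved boundary. This proves the first property.

The projection of $X$ to $\C^2$ is $\psi(B^4(R))$, so the second property follows from Lemma \ref{covered}. The third one follows from (\ref{param}):
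\[
2b=\frac{2\pi}{1-\epsilon^2}<2\pi+3\pi\epsilon^2<2\pi+20\pi\epsilon^2=\pi R.
\]
Finally, the sets $X\cap Z_j$ are compact, convex and centrally symmetric, and they contain a neighborhood of the origin. For every normalized capacity $c$ we have
\[
c(X\cap Z_1)+c(X\cap Z_2)\leq2b<\pi R=c(X).
\]
Theorem \ref{cex} is proved. \qed

\begin{thebibliography}{99}

\bibitem{ab51}
T.~van Aardenne-Ehrenfest and N.~G. de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin \textbf{28} (1951), 203--217.

\bibitem{ak22}
A.~Abbondandolo and J.~Kang, \emph{Symplectic homology of convex domains and Clarke's duality}, Duke Math. J. \textbf{171} (2022), 739--830.

\bibitem{as06}
A.~Abbondandolo and M.~Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006), 254--316.

\bibitem{ak12}
A.~Akopyan and R.~Karasev, \emph{Kadets-type theorems for partitions of a convex body}, Discrete Comput. Geom. \textbf{48} (2012), 766--776.

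\bibitem{akp19}
A.~Akopyan, R.~Karasev, and F.~Petrov, \emph{Bang's problem and symplectic invariants}, J. Symplectic Geom. \textbf{17} (2019), 1579--1611.

\bibitem{ale68}
R.~Alexander, \emph{A problem about lines and ovals}, Amer. Math. Monthly \textbf{75} (1968), 482--487.

\bibitem{ao08}
S.~Artstein-Avidan and Y.~Ostrover, \emph{A Brunn--Minkowski inequality for symplectic capacities of convex domains}, Int. Math. Res. Not. (2008), Art. ID rnn044.

\bibitem{bal91}
K.~Ball, \emph{The plank problem for symmetric bodies}, Invent. Math. \textbf{104} (1991), 535--543.

\bibitem{ban51}
T.~Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.

\bibitem{cla79}
F.~H. Clarke, \emph{A classical variational principle for periodic Hamiltonian trajectories}, Proc. Amer. Math. Soc. \textbf{76} (1979), 186--188.

\bibitem{hk19}
P.~Haim-Kislev, \emph{On the symplectic size of convex polytopes}, Geom. Funct. Anal. \textbf{29} (2019), 440--463.

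\bibitem{ho26}
P.~Haim-Kislev and Y.~Ostrover, \emph{A counterexample to Viterbo's conjecture}, Ann. of Math. \textbf{203} (2026), 603--622.

\bibitem{hz94}
H.~Hofer and E.~Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, Basel, 1994.

\bibitem{hlmppw08}
A.~E. Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp, and D.~B. Wilson, \emph{Chip-firing and rotor-routing on directed graphs}, In and out of equilibrium 2, Progr. Probab., vol.~60, Birkh\"auser, Basel, 2008, pp.~331--364.

\bibitem{iri22}
K.~Irie, \emph{Symplectic homology of fiberwise convex sets and homology of loop spaces}, J. Symplectic Geom. \textbf{20} (2022), 417--470.

\end{thebibliography}

\end{document}
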